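\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Image}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\sll}{\operatorname{sl}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\g}{\mathfrak g}

\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\theoremstyle{plain}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{prm}{Problem}

\begin{document}

\title[Multilinear polynomials with dense image]{Multilinear polynomials with dense image in the trace zero matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge5$ be a prime power, and let $p$ be a multilinear polynomial over a field of characteristic $0$ which is neither an identity nor central for $n\times n$ matrices. We prove that the trace zero part of $p$ has Zariski dense image either in $\sll_n$ or in the quadric $\tr(x^2)=0$. The quadric does not occur if $n$ is a power of $2$, if the coefficients are real, or if $p$ is a Lie polynomial. In particular, for $n=8,16,32,\dots$, the density form of the L'vov--Kaplansky conjecture holds for all trace-vanishing multilinear polynomials, whatever their degree and coefficients.
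\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic $0$, and let $p(x_1,\dots,x_m)$ be a multilinear polynomial over $K$ in noncommuting variables. We write $\Image p$ for its set of values on $M_n(K)$. The main question about this set goes back to L'vov and Kaplansky; see the survey \cite{BMRY}.

\begin{conjecture}\label{LK}
$\Image p$ is a vector space, and hence is one of $\{0\}$, $K$, $\sll_n(K)$, $M_n(K)$.
\end{conjecture}

The \emph{density form} of the conjecture asks only that the Zariski closure of $\Image p$ be a vector space. Equivalently, the eigenvalues of $p$ should satisfy no unexpected algebraic relation.

Kanel-Belov, Malev and Rowen proved Conjecture~\ref{LK} for $n=2$ over quadratically closed fields \cite{BMR1}, and listed the possible images for $n=3$ \cite{BMR2}. Degree three was treated by Dykema and Klep \cite{DK} and by Vitas \cite{V1}. Vitas \cite{V2} has also proved the conjecture over $\mathbb C$ when $n$ is large in terms of $m$. Much less is known when $n$ is fixed and the degree is arbitrary, since the identities of $M_n$ then come into play. The best general result that we know of is in \cite{BMR3}: for $n\ge5$, if $p$ is neither PI nor central, then $\dim\Image p\ge n^2-n+3$. In other words, at least three of the $n$ eigenvalues are independent. For prime powers $n$ we determine all possible relations among the differences of the eigenvalues.

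\begin{defn}
The \textbf{trace zero part} of $p$ is the map $p_0=p-\frac1n\tr(p)I$. The polynomial $p$ is \textbf{trace-vanishing} if $p=p_0$ on $M_n(K)$.
\end{defn}

For example, every sum of commutators is trace-vanishing. Our main results are the following.

\begin{theorem}\label{even}
Let $n\ge8$ be a power of $2$, and suppose that $p$ is neither PI nor central on $M_n(K)$. Then $\Image p_0$ is dense in $\sll_n(K)$. In particular $\dim\Image p\ge n^2-1$, and if $p$ is trace-vanishing then $\Image p$ is dense in $\sll_n(K)$.
\end{theorem}

\begin{theorem}\label{odd}
Let $n\ge5$ be an odd prime power, and suppose that $p$ is neither PI nor central on $M_n(K)$. Then $\Image p_0$ is dense either in $\sll_n(K)$ or in the quadric $\{x\in\sll_n(K):\tr(x^2)=0\}$.
\end{theorem}

For $n=3$ the same alternative is contained in \cite{BMR2}, where the quadric appears as the set of $3$-scalar matrices. In Section~\ref{cons} we exclude the quadric for real coefficients, for Lie polynomials, and for all non-identities of $M_{n-1}$. We then pass to sizes which are not prime powers. We do not prove surjectivity. When $\tr p\ne0$, we do not prove that $\tr p$ is algebraically independent of $p_0$.

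The proof starts from the cyclic substitutions of \cite{BMR2,BMR3}, which we reduce modulo the prime $\ell$ dividing $n$. The cyclic shift then becomes unipotent. On a carefully chosen space of substitutions, its subgroup of order $\ell$ extends to an action of the additive group. A monodromy argument shows that any relation is also preserved by the alternating group. These two groups generate a group containing the special orthogonal group, so the relation must be quadratic.

\section{Reduction modulo $\ell$}

Until Section~\ref{cons}, $n\ge5$ is a power of the prime $\ell$, and $p$ is neither PI nor central. We use two standard facts \cite[Lemmas 4 and 5]{BMR1}. A value of a multilinear polynomial on matrix units is diagonal or a multiple of a matrix unit. The span of all its values is $\{0\}$, $K$, $\sll_n$ or $M_n$.

\begin{rem}\label{red}
The theorems concern the ideal of relations among the entries of $p_0$, so they depend only on the field generated by the coefficients of $p$. This field embeds in a finite extension $F$ of $\mathbb Q_\ell$, and we assume $K=F$. Let $\mathcal O$ be the valuation ring of $F$, and let $k$ be an algebraic closure of the residue field.

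If polynomials over $\mathcal O$ are algebraically dependent, then so are their reductions: scale a relation to be primitive, and reduce it.
\end{rem}

Put $M=M_n(k)$ and $G=\GL_n(k)$. Scalar matrices in $M$ have trace zero, so we can form $\g=\sll_n(k)/kI$. Let $\Lambda$ be the $\mathcal O$-span of the values of $p_0$ on $M_n(\mathcal O)$, and let $W=\Lambda\otimes k$.

\begin{lemma}\label{lattice}
After multiplying $p$ by a scalar, there is a factorization $n=\pi_1\pi_2$ in $\mathcal O$ such that
\begin{equation}\label{Lam}
\Lambda=\{X-\pi_2^{-1}SI:\ X\in M_n(\mathcal O),\ S\in\mathcal O,\ \tr X=\pi_1S\}.
\end{equation}
The map $p_0$ reduces to a $G$-equivariant multilinear map $f:M^m\to W$ whose values span $W$. We have $W=M/kI$ if $\pi_1$ is a unit, $W=\sll_n(k)$ if $\pi_2$ is a unit, and $W=\g\oplus k$ otherwise.
\end{lemma}

\begin{proof}
The lattice $\Lambda$ is spanned by diagonal matrices and multiples of matrix units. It is stable under permutations of the indices and, by the Leibniz rule, under commutation with $M_n(\mathcal O)$. Since $\Lambda\ne0$, we can scale $p$ so that $\Lambda\cap Fe_{ab}=\mathcal Oe_{ab}$ for all $a\ne b$. Commuting with matrix units shows that $\sll_n(\mathcal O)\subseteq\Lambda$, and that the differences of the diagonal entries of any element of $\Lambda$ lie in $\mathcal O$. So $\Lambda$ consists of the matrices $X-\frac1n\tr(X)I$ with $X\in M_n(\mathcal O)$ and $\tr X$ in a certain ideal $\pi_1\mathcal O$ containing $n$. This is \eqref{Lam}.

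The pair $(X,S)$ is determined up to multiples of $(I,\pi_2)$. Hence
$$W=\{(X,S)\in M\oplus k:\ \tr X=\bar\pi_1S\}\big/\,k(I,\bar\pi_2),$$
with $G$ acting by conjugation on $X$. Since $\bar\pi_1\bar\pi_2=0$, the three cases follow. Equivariance is an identity over $\mathcal O$, so it survives reduction.
\end{proof}

By Remark~\ref{red}, if $f$ is dominant then $\Image p_0$ is dense in $\sll_n$.

\section{Evaluations on cyclic diagonals}

Index rows and columns by $\mathbb Z/n$, and let $P=\sum_a e_{a,a+1}$. View the space $M_0$ of diagonal matrices as the functions $\mathbb Z/n\to k$, and put $M_d=M_0P^d$. Then $M=\bigoplus_{d\in\mathbb Z/n}M_d$ is a grading. It is respected by $f$, by equivariance under diagonal matrices.

Let $\sigma(x)=PxP^{-1}$ and $\Delta=\sigma-1$. The functions $b_j(a)=\binom aj$, $0\le j<n$, are well defined on $\mathbb Z/n$ and form a basis of $M_0$. We have $\Delta b_0=0$ and $\Delta b_j=b_{j-1}$. Thus $\Delta$ is a single nilpotent Jordan block on each $M_d$. Also $\tr b_j=\binom n{j+1}$, which is $0$ for $j<n-1$ and $1$ for $j=n-1$.

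The \emph{height} $\hgt x$ of $0\ne x\in M_d$ is the largest $j$ with $\Delta^jx\neq0$; put $\hgt0=-\infty$. Height is subadditive on products. From
$$[\varphi P^e,\psi P^d]=\big(\varphi\cdot(\sigma^e-1)\psi-\psi\cdot(\sigma^d-1)\varphi\big)P^{d+e}\qquad(\varphi,\psi\in M_0)$$
we obtain, for homogeneous $x$ and $y$,
\begin{equation}\label{bracket}
\hgt[x,y]\le\hgt x+\hgt y-1 .
\end{equation}

\begin{defn}
A \textbf{box} is a product $B=\prod_{i=1}^m\{x\in M_{d_i}:\hgt x\le\alpha_i\}$, where $\alpha_i\le n-1$. Its \textbf{degree} is $\sum d_i\in\mathbb Z/n$, and its \textbf{size} is $\sum\alpha_i$. A \textbf{sub-box} is obtained by lowering some of the $\alpha_i$.
\end{defn}

If $\phi$ is multilinear and commutes with $\sigma$, then
\begin{equation}\label{leib}
\Delta\phi(x)=\sum_{\emptyset\ne J\subseteq\{1,\dots,m\}}\phi(\Delta_Jx),
\end{equation}
where $\Delta_J$ applies $\Delta$ to each variable indexed by $J$.

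\begin{lemma}\label{chain}
Let $\Delta$ act on $U$ as a single nilpotent Jordan block. Let $\phi:B\to U$ be a multilinear map on a box, commuting with $\sigma$, whose values span $U$. Then the values of $\phi$ on some sub-box of size one less span a space containing $\Delta U$. Moreover, $\phi$ is dominant.
\end{lemma}

\begin{proof}
We may assume $U\ne0$. Let $U_i$ be the span of the values after $\alpha_i$ is lowered by $1$. The $U_i$ are $\sigma$-stable, hence totally ordered by inclusion. Their sum contains $\Delta U$ by \eqref{leib}, so one of them does. By induction on $\dim B$, this $U_i$ lies in $\overline{\phi(B)}$. So the irreducible variety $\overline{\phi(B)}$ properly contains the hyperplane $\Delta U$.
\end{proof}

\begin{lemma}\label{nonsplit}
If $W=M/kI$ or $W=\sll_n(k)$, then $f$ is dominant.
\end{lemma}

\begin{proof}
The diagonal part of $W$ is $M_0/kI$ or $\Delta M_0$, a single Jordan block. It is the sum of the spans of $f$ on the boxes of degree $0$, so it equals one of these spans. By Lemma~\ref{chain} it lies in the closure of the image, and its conjugates are dense in $W$.
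\end{proof}

\emph{From now on $W=\g\oplus k$.} Write $f=(g,s)$, where the values of $g$ span $\g$, and $s$ is a nonzero invariant multilinear form. Put $N=n-2$. The diagonal part of $\g$ is $T=\Delta M_0/kI$, with basis $b_1,\dots,b_N$. Let $T_j$ be the span of the $b_i$ with $i\le j$ in this basis, so $T_j=0$ for $j\le0$. Let $\mu$ be the least size of a box of degree $1$ on which $g\ne0$.

\begin{lemma}\label{box}
\begin{enumerate}
\item On a box of degree $0$ and size $\mu+j$, the values of $g$ lie in $T_j$.
\item There is a box $B$ of degree $0$ and size $\mu+N$ on which the values of $g$ span $T$. It differs in only one factor from a box $B'$ on which they span $kP$.
\item There are sub-boxes $B_1\subset\dots\subset B_N=B$ such that $B_j$ has size $\mu+j$ and the values of $g$ on $B_j$ span $T_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Differentiating the equivariance of $g$ gives
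\begin{equation}\label{der}
[\xi,g(x)]=\sum_i g(x_1,\dots,[\xi,x_i],\dots,x_m)\qquad(\xi\in M).
\end{equation}

(1) Suppose $g(x)\in T_r\setminus T_{r-1}$, with $r\ge1$. Then $[P,\Delta^{r-1}g(x)]$ is a nonzero multiple of $[P,b_1]=P$. By \eqref{bracket}, \eqref{leib} and \eqref{der}, it is a sum of values of $g$ on boxes of degree $1$ and size at most $\mu+j-r$. Hence $r\le j$.

(2) Let $B'$ be a box of degree $1$ and size $\mu$ on which $g\ne0$. By \eqref{leib} and minimality, $\Delta g=0$ on $B'$. So its values span $kP$; take $x\in B'$ with $g(x)=P$. For $\xi=b_{n-1}P^{-1}$ we have $[\xi,P]=-b_N$. So some term on the right of \eqref{der} lies outside $T_{N-1}$. By \eqref{bracket}, its arguments lie in a box $B$ of degree $0$ and size at most $\mu+N$, differing from $B'$ in one factor. The span of $g$ on $B$ is $\sigma$-stable, so it is $T$. The size is exactly $\mu+N$ by (1).

(3) Apply (1) and the first assertion of Lemma~\ref{chain} repeatedly.
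\end{proof}

We fix these boxes, and write $g=\sum_j g_jb_j$ on $B$. Let $x_{i,a}$ be the coefficient of $b_aP^{d_i}$ in $x_i$. The \emph{size} of a monomial $\prod_ix_{i,a_i}$ is $\sum a_i$. Let $\alpha_i^{(j)}$ be the heights defining $B_j$, and put
$$z_j=\prod_ix_{i,\alpha_i^{(j)}}.$$
By Lemma~\ref{box}, all monomials of $g_j$ have size at least $\mu+j$, and $g_j|_{B_j}$ is a nonzero multiple of $z_j$.

\begin{lemma}\label{initial}
The map $g:B\to T$ is dominant and separable. If $s|_B$ is algebraic over $k(g_1,\dots,g_N)$, then $s$ vanishes on every sub-box of $B$ of size at most $\mu$.
\end{lemma}

\begin{proof}
For $1\le c\le\alpha_i^{(N)}$, let $\omega(i,c)$ be the least $j$ with $c\le\alpha_i^{(j)}$. Exactly $\mu+j$ pairs $(i,c)$ have $\omega(i,c)\le j$. Give $x_{i,a}$ the weight
$$a+\varepsilon\sum_{c=1}^a\omega(i,c),$$
with $\varepsilon>0$ small. Then a monomial of smaller size has smaller weight, and $z_j$ is the unique monomial of least weight among those of size $\mu+j$. So $z_j$ is the initial term of $g_j$, up to a nonzero constant.

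Each $z_j$ is squarefree and involves a variable which is absent from $z_1,\dots,z_{j-1}$. The corresponding Jacobian minor of the $z_j$ is triangular and nonzero. Up to a constant, it is the initial form of the same minor of the $g_j$. This proves the first assertion.

Suppose $s|_B$ has a monomial of size at most $\mu$. Then so does its initial form, which therefore involves some $x_{i,a}$ with $a<\alpha_i^{(1)}$. This variable occurs in no $z_j$. So the initial forms of $g_1,\dots,g_N,s$ are algebraically independent, and hence so are these polynomials.
\end{proof}

In particular $g:M^m\to\g$ is dominant. By Remark~\ref{red},
\begin{equation}\label{dim}
\dim\Image p_0\ge n^2-2 .
\end{equation}

\section{The orthogonal group}

Let $\tau=\sigma^{n/\ell}$ and $\delta=\tau-1=\Delta^{n/\ell}$. Since $\delta^\ell=0$, the formula
$$\tau^u=\sum_{j<\ell}\binom uj\delta^j\qquad(u\in k)$$
defines an action of the additive group on $M$, on every box, and on $T$. These operators are not algebra automorphisms in general. Nevertheless $g$ commutes with them on $B$.

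\begin{lemma}\label{Ga}
Let $\phi$ be a multilinear map from a box of size $r$ to $T$ or to $k$, commuting with $\sigma$. If $\phi$ vanishes on all sub-boxes of size at most $r-n$, then it commutes with every $\tau^u$. In particular, this holds for $g|_B$.
\end{lemma}

\begin{proof}
Let $\delta_i$ denote $\delta$ acting on the $i$-th variable. Then $\phi$ intertwines $\prod(1+\delta_i)$ with $\tau$. The formal identity $\prod(1+\delta_i)^u=\big(\prod(1+\delta_i)\big)^u$ holds over $k$ modulo monomials of degree at least $\ell$ in the $\delta_i$, because no denominator divisible by $\ell$ occurs in lower degree. These monomials lower the size by at least $n$, so they contribute nothing to $\phi$. The last assertion follows from Lemma~\ref{box}(1), since $N<n$.
\end{proof}

Let $q(x)$ be the coefficient of $\lambda^{n-2}$ in the characteristic polynomial of $x$. On $\sll_n(k)$ it is unchanged by adding scalars, since $\ell$ divides $\binom n2$. So $q$ is an invariant quadratic form on $\g$. Its polar form is $-\langle x,y\rangle$, where $\langle x,y\rangle=\tr(xy)$, and this is nondegenerate on $T$. We write $\SO(T)$ for the identity component of the orthogonal group of $q|_T$.

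\begin{lemma}\label{SO}
The conjugates of the group $\{\tau^u\}$ under the alternating group $A_n$ generate $\SO(T)$. If $\ell$ is odd, their Lie algebras span the Lie algebra of $\SO(T)$.
\end{lemma}

\begin{proof}
First we check that $\tau^u$ preserves $q$. The form $\tr(\varphi\psi)$ vanishes when $\hgt\varphi+\hgt\psi\le n-2$. So for odd $\ell$ we can apply Lemma~\ref{Ga} to this form on $\Delta M_0\times\Delta M_0$. For $\ell=2$ and $\tr\varphi=0$, we have $\langle\varphi,\delta\varphi\rangle=\tr(\varphi\cdot\tau\varphi)+(\tr\varphi)^2=0$. Thus $q(\tau^u\varphi)=q(\varphi)+u^2q(\delta\varphi)$, and $u=1$ gives $q(\delta\varphi)=0$.

So the group $H$ generated by the conjugates is a closed connected subgroup of $\SO(T)$. Let $L=\delta-\delta^2/2+\cdots$, truncated below degree $\ell$, be the derivative of $\tau^u$ at $u=0$. It is nilpotent, and it is nonzero on $T$ because $N>n/\ell$. Let $\mathfrak h\subseteq\operatorname{Lie}H$ be the span of its $A_n$-conjugates.

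Some odd permutation normalizes $\langle\tau\rangle$. If $\ell=2$, take one of the transpositions of $\tau$. If $\ell$ is odd and $n>\ell$, exchange two of its cycles. If $n=\ell$, multiply by a primitive root. Such a permutation rescales $L$, so $\mathfrak h$ is stable under $S_n$.

Embed $\bigwedge^2T$ in $\operatorname{End}T$ by $(e\wedge e')v=\langle e',v\rangle e-\langle e,v\rangle e'$. Write $e_a=e_{aa}$, and let $e=e_a-e_b$. The transposition $t=(a\,b)$ acts by $v\mapsto v-\langle e,v\rangle e$, so
$$tLt-L=e\wedge Le\in\mathfrak h .$$
We can choose $a,b$ with $Le\ne0$. Then $Le\notin ke$, so two entries of $Le$ in positions $c,d\notin\{a,b\}$ are different. Subtracting the conjugate by $(c\,d)$ gives
$$(e_a-e_b)\wedge(e_c-e_d)\in\mathfrak h .$$
By symmetry this holds for all distinct $a,b,c,d$.

The space $\bigwedge^2T$ is spanned by the elements $[abc]=(e_a-e_c)\wedge(e_b-e_c)$, which are alternating in $a,b,c$. Since $[abc]-[abd]=(e_b-e_a)\wedge(e_c-e_d)$, all of them are congruent modulo $\mathfrak h$. In particular $2[abc]\in\mathfrak h$. For odd $\ell$ we get $\dim\mathfrak h\ge\binom N2=\dim\SO(T)$, and both assertions follow. For $\ell=2$, the group $H$ has codimension at most $1$. In this case $N\ge6$, so $\SO(T)$ is simple of rank at least $3$ and cannot act transitively on a curve. Hence again $H=\SO(T)$.
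\end{proof}

The box $B$ is not stable under $A_n$. The next lemma shows that the closure of its image is. Call a $G$-equivariant polynomial map $h:M^m\to W'$, where $W'$ is a finite-dimensional rational $G$-module, \emph{algebraic over $g$} if its coordinates are algebraic over the field generated by the coordinates of $g$.

\begin{lemma}\label{An}
Let $h$ be algebraic over $g$, and let $Y$ be the closure of $(g,h)(B)$ in $T\times W'$. Then $\dim Y=N$, and $Y$ is stable under $A_n$. A $G$-invariant polynomial in $g$ and $h$ which vanishes on $B$ vanishes on $M^m$.
\end{lemma}

\begin{proof}
Let $X$ be the closure of $(g,h)(M^m)$. The projection $X\to\g$ has finite fibers over a dense $G$-stable open set, and this set meets $T$. Since $Y$ dominates $T$, it has dimension $N$ and is an irreducible component of $X_T=X\cap(T\times W')$. Also $GY$ dominates $\g$, so it is dense in $X$. This gives the last assertion.

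Let $B'$ differ from $B$ in the $i$-th factor, and fix a general element $x_i'$ of that factor of $B'$. For $x\in B$ and $w\in k$, let $x(w)$ be obtained from $x$ by adding $wx_i'$ to $x_i$. Then $g(x(w))$ is represented by the matrix
$$A(x,w)=D(x)+w\,c(x)P,$$
where $D(x)=\sum g_j(x)b_j$ is diagonal and $c$ is a nonzero polynomial. Its characteristic polynomial is
\begin{equation}\label{char}
\det(\lambda I-D(x))-(w\,c(x))^n .
\end{equation}

We claim that the Galois group of \eqref{char} over $k(B)(w)$ contains $A_n$. The generic polynomial $\lambda^n+c_2\lambda^{n-2}+\dots+c_n$ has group $S_n$. Over $\overline{k(c_2,\dots,c_{n-1})}(c_n)$ its group is a normal subgroup of $S_n$. This subgroup is transitive, because the polynomial is linear in $c_n$ and hence irreducible. So it contains $A_n$. Now add $yI$ to $D(x)$, where $y$ is a new indeterminate. This translates the roots of \eqref{char} and does not change the group. By Lemma~\ref{initial}, the coefficients $c_2,\dots,c_{n-1}$ become algebraically independent. If $\Omega$ is an algebraic closure of $k(B)(y)$, then $c_n$ is transcendental over $\Omega$, and $\Omega(w)$ is purely inseparable over $\Omega(c_n)$. The claim follows.

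Consider the variety of triples $(x,w,\gamma)\in B\times k\times G$ for which $\gamma A(x,w)\gamma^{-1}$ is diagonal with distinct entries. It is a torus bundle over the \'etale cover that orders the roots of \eqref{char}. By the claim, the component containing the points $(x,0,1)$ also contains the points $(x,0,\rho)$ for every $\rho\in A_n$. The map
$$(x,w,\gamma)\mapsto\gamma\cdot(g,h)(x(w))$$
sends this component to an irreducible subset of $X_T$ whose closure contains both $Y$ and $\rho Y$. Since $Y$ is a component of $X_T$, we get $\rho Y=Y$.
\end{proof}

\begin{prop}\label{quad}
If $f=(g,s)$ is not dominant, then $\ell$ is odd and $s^2=\kappa\,q(g)$ for some $\kappa\in k^*$.
\end{prop}

\begin{proof}
Since $g$ is dominant, $s$ is algebraic over $g$. Apply Lemma~\ref{An} with $h=s$. The cone $Y\subset T\times k$ is $A_n$-stable and has dimension $N$. By Lemmas~\ref{initial} and~\ref{Ga}, $s|_B$ is invariant under all $\tau^u$. So $Y$ is stable under all $\tau^u$, and hence under $\SO(T)$ by Lemma~\ref{SO}.

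By the last assertion of Lemma~\ref{An}, $s|_B\ne0$. So a general point $(v,t)\in Y$ has $t\ne0$ and $q(v)\ne0$. Its orbit under $\SO(T)$ and the scalars has dimension $N$, and is therefore dense in $Y$. Thus $s^2=\kappa q(g)$ on $B$ with $\kappa\neq0$, and hence on $M^m$ by Lemma~\ref{An}.

If $\ell=2$, this forces the differential of $q(g)$ to vanish on $B$. That is impossible, because $dq\ne0$ on $T$ and $g:B\to T$ is dominant and separable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{even}]
By Lemma~\ref{nonsplit} and Proposition~\ref{quad}, $f$ is dominant in all three cases of Lemma~\ref{lattice}. Apply Remark~\ref{red}.
\end{proof}

\section{Lifting the quadric}

In this section $\ell$ is odd and $s^2=\kappa q(g)$, with $\kappa\ne0$. A hypersurface of high degree can have a quadric as a component of its reduction, so Theorem~\ref{odd} needs a further argument. Let
$$Q=\{(v,t)\in T\times k:\ t^2=\kappa q(v)\}.$$
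This is a normal variety. The map $(g,s):B\to Q$ is dominant and commutes with all $\tau^u$.

\begin{lemma}\label{divisor}
The image of $B$ contains a dense subset of the prime divisor $t=0$ of $Q$.
\end{lemma}

\begin{proof}
Put $r=(n-1)/2$, so that $2\le r<N$. The trace of $b_ib_j$ is $0$ if $i+j<2r$, and is $\binom{n-1}i=\pm1$ if $i+j=2r$. Thus $q$ vanishes on $T_j$ exactly when $j<r$, and on $B_{r+1}$ we have
\begin{equation}\label{middle}
s^2=c_0g_r^2+g_{r+1}(c_1g_{r-1}+c_2g_r+c_3g_{r+1}),\qquad c_0c_1\ne0 .
\end{equation}
Put $Z_r=B_{r-1}$. For $j>r$, let $Z_j$ be an irreducible component of the hypersurface $s=0$ in $B_j$ which contains $Z_{j-1}$.

We show by induction that $g_j$ is not identically zero on $Z_j$ for $j>r$. Suppose it is. Since $g_j|_{B_j}$ is a multiple of $z_j$, the set $Z_j$ is a sub-box, defined by the vanishing of one variable $y$ of $z_j$. By Lemma~\ref{chain}, $g(Z_j)$ is dense in some $T_i$. Since $q(g)=0$ on $Z_j$, we have $i<r$. If $j>r+1$, this contradicts $Z_j\supseteq Z_{r+1}$. If $j=r+1$, then $y$ divides $s$ and $g_r$, and it divides $g_{r+1}$ exactly once. By \eqref{middle} it divides $g_{r-1}$, which contradicts $Z_{r+1}\supseteq B_{r-1}$.

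Since $g_j$ does vanish on $Z_{j-1}$, the irreducible varieties $\overline{g(Z_j)}$ increase strictly, starting from $T_{r-1}$. So $\overline{g(Z_N)}$ has dimension at least $N-1$, and equals the irreducible quadric $q=0$ in $T$.
\end{proof}

\begin{prop}\label{cov}
Let $h$ be algebraic over $g$ and homogeneous of degree $2$ in each variable. Then on $B$ we have $h=h_2(g)+s\,h_1(g)$, where $h_1$ and $h_2$ are $A_n$-equivariant maps on $T$, linear and quadratic respectively. If $h$ is a scalar-valued invariant, then $h\in ks^2$ on all of $M^m$.
\end{prop}

\begin{proof}
Let $Y$ be the closure of $(g,s,h)(B)$, and let $E=k(Y)\subseteq k(B)$. By Lemmas~\ref{initial} and~\ref{An}, $E$ is a finite separable extension of $k(T)$, and the action of $A_n$ extends to $E$.

\emph{Step 1: $E=k(Q)$.} Let $\mathcal A$ be the integral closure of $k[T]$ in $E$. It is a finitely generated subalgebra of $k[B]$, graded by the degree in the first variable, with $\mathcal A_0=k$. So its graded automorphisms form a linear algebraic group, which contains $A_n$.

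The algebraic closure of $k(T)$ in $k(B)$ is finite and separable over $k(T)$. It therefore has finitely many intermediate fields, and the $\tau^u$ permute them. The stabilizer of $\mathcal A$ in the connected group $\{\tau^u\}$ is thus closed and of finite index, so it is the whole group.

Let $\widetilde H$ be the connected group of graded automorphisms of $\mathcal A$ generated by the $A_n$-conjugates of $\{\tau^u\}$. By Lemma~\ref{SO} it maps onto $\SO(T)$ with surjective differential. The kernel lies in $\operatorname{Aut}(E/k(T))$, so it is finite. Hence $\widetilde H$ is $\SO_N$ or $\Spin_N$. If $q(v)\ne0$, the stabilizer of $v$ in $\widetilde H$ is $\SO_{N-1}$ or $\Spin_{N-1}$, which is connected since $N\ge3$. So the stabilizer of $v$ in $\widetilde H\times k^*$ has at most two components, the scalar being $\pm1$.

Every point of $\operatorname{Spec}\mathcal A$ above $v$ has an orbit of dimension $N$ under $\widetilde H\times k^*$. All these points therefore lie in the one open orbit, and the stabilizer of $v$ permutes them transitively. So there are at most two of them, and $[E:k(T)]\le2$. Since $E$ contains the quadratic extension $k(Q)$, they are equal.

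\emph{Step 2: $h$ is regular on $Q$.} Consider the prime divisors of $Q$ in which the image of $B$ is not dense. They are finite in number and are permuted by $\{\tau^u\}$, so each of them is stable under this connected group. Every polar divisor of $h$ is among them, because $h$ is a polynomial on $B$. The polar divisors are cones, and $A_n$ permutes them. By Lemma~\ref{SO}, each of them is stable under $\SO(T)$. The only such cone is $t=0$, and Lemma~\ref{divisor} excludes it. As $Q$ is normal, $h$ is regular.

By homogeneity, $h=h_2(v)+t\,h_1(v)$ on $Q$. This expression is unique and the graph $Y$ is $A_n$-stable, so $h_1$ and $h_2$ are equivariant.

Finally, let $h$ be a scalar-valued invariant. A linear or quadratic form on $T$ is determined by its values on the vectors $e_a-e_b$, which $A_n$ permutes transitively. So $h_1=0$ and $h_2\in kq$. Hence $h\in ks^2$ on $B$, and therefore on $M^m$ by Lemma~\ref{An}.
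\end{proof}

\begin{proof}[Proof of Theorem~\ref{odd}]
Suppose $\Image p_0$ is not dense in $\sll_n$. By Lemma~\ref{nonsplit} and Proposition~\ref{quad}, we are in the situation of this section. By \eqref{dim}, the closure of $\Image p_0$ is a hypersurface. So it suffices to prove that $\tr(p_0^2)=0$.

The entries of $p_0$ generate a field of transcendence degree $n^2-2$, and so do the coordinates of $g$. Hence, by Remark~\ref{red}, any polynomial in the entries of $p_0$ which has coefficients in $\mathcal O$ as a function of the $x_i$ has a reduction that is algebraic over $k(g)$.

Assume $\tr(p_0^2)\ne0$, and let $R$ be a primitive scalar multiple of this polynomial. By Proposition~\ref{cov}, $\bar R$ is a nonzero multiple of $s^2$. By \eqref{Lam} we can write $p_0=X-\pi_2^{-1}SI$, where $X$ and $S$ are multilinear over $\mathcal O$, $\bar X$ represents $g$, and $\bar S=s$. For $\nu\in F$, consider the equivariant map
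$$\Phi=\pi_2\,p_0^2+\nu RI=\pi_2X^2-2SX+ZI,\qquad Z=\pi_2^{-1}S^2+\nu R .$$
Choose $\nu$ so that the largest absolute value $|Z|$ of a coefficient of $Z$ is as small as possible.

Suppose $|Z|>1$. Divide $\Phi$ by a coefficient of $Z$ of largest absolute value, and reduce. We get $hI$, where $h$ is a nonzero invariant which is algebraic over $g$. By Proposition~\ref{cov}, $h$ is a multiple of $s^2$, and hence of $\bar R$. Both $h$ and $\bar R$ are defined over the residue field of $F$. So we can change $\nu$ to lower $|Z|$, a contradiction.

Therefore $\Phi$ has coefficients in $\mathcal O$. Since $\bar\pi_2=0$, its reduction is an equivariant map $h:M^m\to\sll_n(k)$ which is congruent to $-2sg$ modulo scalars. It is algebraic over $g$. In Proposition~\ref{cov}, the map $-\frac12h_1$ is then an $A_n$-equivariant section of the projection $\Delta M_0\to T$. But $\sigma\in A_n$ because $n$ is odd, and $\Delta M_0$ is a single Jordan block for $\sigma$. No such section exists, so $\tr(p_0^2)=0$.
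\end{proof}

\section{Consequences}\label{cons}

Let $p^*$ denote the polynomial obtained from $p$ by reversing every monomial. Multilinear Lie and Jordan polynomials satisfy $p^*=\pm p$.

\begin{cor}\label{noquad}
Let $n\ge5$ be a prime power, and let $p$ be neither PI nor central on $M_n(K)$. Then $\Image p_0$ is dense in $\sll_n(K)$ in each of the following cases:
\begin{enumerate}
\item the coefficients of $p$ lie in a formally real field;
\item $p^*=\pm p$;
\item $p$ is not an identity of $M_{n-1}(K)$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorems~\ref{even} and~\ref{odd}, we may assume that $n$ is odd, and we need only find one value with $\tr(p_0^2)\ne0$ over $\bar K$. Recall that the values of $p_0$ span $\sll_n$.

(1) Some value of $p_0$ on matrix units is diagonal and nonzero, and its entries lie in the formally real field.

(2) Substitute matrices from the basis $e_{aa}$, $e_{ab}\pm e_{ba}$. Each nonzero value is a common eigenvector for transposition and for conjugation by the diagonal matrices with entries $\pm1$. The line through $e_{12}+e_{21}$ is one of the common eigenspaces. So it contains a nonzero value.

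(3) Evaluate $p$ on $M_{n-1}\oplus0$. If $p$ is central on $M_{n-1}$, it takes the value $I_{n-1}\oplus0$, for which $\tr(p_0^2)=(n-1)/n$. Otherwise substitute elements of the clock and shift basis $U^aV^b$ of $M_{n-1}$, which was used for this problem in \cite{DK,V2}. The values are multiples of basis elements, and their span contains $\sll_{n-1}$. So $p$ takes the value $U^{(n-1)/2}\oplus0$, which has trace zero and square $I_{n-1}\oplus0$.
\end{proof}

\begin{cor}
Let $n$ be arbitrary, and let $p$ be trace-vanishing on $M_n(K)$. Suppose that $p$ is not an identity of $M_d(K)$, and that some prime power $r\ge5$ satisfies $d<r\le n$. Then $\Image p$ is dense in $\sll_n(K)$.
\end{cor}

\begin{proof}
We may assume $K$ algebraically closed. The image on $M_r$ is dense in $\sll_r$ by Corollary~\ref{noquad}(3). Suppose that the image on $M_j$ is dense in $\sll_j$, where $r\le j<n$. The closure of the image on $M_{j+1}$ is irreducible. It contains the conjugates of $\sll_j\oplus0$, whose closure is a hypersurface of $\sll_{j+1}$ consisting of singular matrices. It also contains an invertible matrix, by Amitsur's theorem that generic matrices generate a division algebra. Hence it is all of $\sll_{j+1}$.
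\end{proof}

\section{Open problems}

\begin{prm}
For odd $n$, is there a multilinear polynomial with $p_0\ne0$ and $\tr(p_0^2)=0$?
\end{prm}

For $n=3$ this is the question of multilinear $3$-central polynomials raised in \cite{BMR3}. A negative answer must use multilinearity. Indeed, every division algebra of odd degree $n>1$ has a nonzero element $y$ with $\tr y=\tr y^2=0$ \cite[Corollary~5]{R}. In degree $5$ there is even a noncentral $y$ with $y^5$ central \cite{BV}.

\begin{prm}
In Theorem~\ref{even}, if $p$ is not trace-vanishing, must $\Image p$ be dense in $M_n(K)$?
\end{prm}

\begin{prm}
Does Theorem~\ref{even} hold for $n=4$?
\end{prm}

Here the Klein four-group takes the place of $A_n$ in Lemma~\ref{An}. This matches the exceptional spectrum $(\lambda_1,\lambda_2,-\lambda_1,-\lambda_2)$ left open in \cite{BMR3}.

\end{document}
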